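\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\tC}{\tilde{\mathcal C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[The two systems of Preiss and Zaj\'\i\v cek coincide]{The two systems of null sets of Preiss and Zaj\'\i\v cek coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

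\begin{abstract}
Let $X$ be a separable Banach space. In their work on Rademacher's theorem, Preiss and Zaj\'\i\v cek introduced two systems $\tA\subset\tC$ of null subsets of $X$ and left open whether they are equal. We prove that $\tA=\tC$ for every $X$. We also prove that this system generates the same $\sigma$-ideal as the sets of metric non-differentiability of Lipschitz mappings. If $X$ has the Radon-Nikod\'ym property, then a set is contained in a member of $\tA$ if and only if some Lipschitz mapping is almost everywhere differentiable along every Lipschitz curve but is G\^ateaux differentiable at no point of the set.
\end{abstract}

\maketitle

\section{Introduction}

Preiss and Zaj\'\i\v cek \cite{PZ} proved that a Lipschitz mapping of a separable Banach space $X$ into a space with the Radon-Nikod\'ym property (RNP) is G\^ateaux differentiable outside a set from a certain system $\tA$. The members of $\tA$ are both Aronszajn null \cite{PZ} and $\Gamma$-null \cite{Za1}. Duda \cite{Du1} extended the theorem to the points at which an arbitrary mapping is Lipschitz, and Zaj\'\i\v cek \cite{Za2} showed that Hadamard differentiability holds in this extension as well.

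Roughly speaking, a set belongs to $\tA$ if, for \emph{every} sequence $(v_n)$ with dense linear span, it splits into countably many pieces, each of which is null on all curves with direction close to one of the $v_n$. If such a splitting is required only for \emph{some} sequence, we obtain the system $\tC$ of \cite{PZ}. Membership in $\tC$ is much easier to check, and it is the conclusion of several differentiability theorems \cite{Du1,Za3}. The question whether $\tA=\tC$ goes back to \cite[p.~19]{PZ} and is recorded as open in \cite{Du1} and \cite{Za3}. For $X=\R^n$ a positive answer follows from results announced by Alberti, Cs\"ornyei and Preiss \cite{ACP} and by Cs\"ornyei and Jones (see the last remark of \cite{Za2}). These results concern Lebesgue measure.

We prove (Theorem \ref{equal}) that $\tA=\tC$ in every separable Banach space. In particular, a Borel set which is null on the curves from a single narrow cone belongs to $\tA$. It follows that $\tA$ is stable under preimages by Hadamard differentiable mappings whose derivatives have dense range (Corollary \ref{inv}).

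The same proof yields two converses of Rademacher's theorem. The first one (Theorem \ref{metric}) holds in every separable $X$. It says that $\tA$ generates exactly the $\sigma$-ideal of exceptional sets for metric differentiability, both for Lipschitz mappings and in the Stepanoff setting. (The direct theorem on metric differentiability is due to Kirchheim \cite{Ki} in $\R^n$; for infinite-dimensional versions see \cite{Du2,Bo}.) The second one (Theorem \ref{gat}) holds whenever $X$ has the RNP, for example in $\ell_1$. It says that the theorem of \cite{PZ} is optimal for Lipschitz mappings which are almost everywhere differentiable along every Lipschitz curve. In both converses our mappings have values in $c_0$. We do not prove a converse in which the target space has the RNP.

The main step is Proposition \ref{decomp}. It shows that an analytic set which is null on each curve from a cone splits into countably many pieces having open neighbourhoods that are \emph{uniformly} small on the curves from a narrower cone. The closest earlier statement known to us is the theorem announced by M\'ath\'e (see \cite{MP}) that purely unrectifiable Borel subsets of $\R^n$ are uniformly purely unrectifiable. Our proof uses no compactness of the family of curves. Narrowing the cone is unavoidable, even for closed subsets of $\ell_1$ (Remark \ref{example}). The second step, Proposition \ref{seq}, builds on each piece a sequence of functions whose derivatives obey a strong law of large numbers along curves.

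The width of a set and the function of Lemma \ref{width} come from \cite{ACP}. Localization of such functions by partitions of unity is used in \cite{MP}, and smoothing by a cube measure is classical (see \cite[Chapter 6]{BL}). The strong law is proved by the usual exponential estimate for martingales.

\section{Preliminaries}

All Banach spaces are real, and $X\neq\{0\}$ is always a separable Banach space. We write $B(x,r)$ for an open ball and $|T|$ for the Lebesgue measure of $T\subset\R$, and we put $\dist(x,\emptyset)=\infty$. A sequence in $X\setminus\{0\}$ is \emph{complete} if its linear span is dense. If $f$ maps a neighbourhood of $x\in X$ into a metric space $(M,d)$, we put
$$\Lip f(x):=\limsup_{y\to x}\frac{d(f(y),f(x))}{\|y-x\|},$$
and $f$ is \emph{Lipschitz at $x$} if this number is finite. The mapping $f$ is \emph{metrically Hadamard differentiable at $x$} if there is a continuous seminorm $q$ on $X$ such that
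\begin{equation}\label{md}
\lim_{z\to u,\ t\to0}\frac{d(f(x+tz),f(x))}{|t|}=q(u)\qquad\text{for each }u\in X.
\end{equation}
If $M$ is a Banach space, $f$ is \emph{Hadamard differentiable at $x$} if there is a bounded linear operator $f'(x)$ with $t^{-1}(f(x+tz)-f(x))\to f'(x)u$ as $z\to u$, $t\to0$, for each $u$. For Lipschitz $f$ this is the same as G\^ateaux differentiability. A Banach space has the RNP if every Lipschitz curve in it is differentiable almost everywhere.

Let $v\in X$ and $\ep\ge0$. A \emph{$(v,\ep)$-curve} is a mapping $\vf:\R\to X$ such that $t\mapsto\vf(t)-tv$ is $\ep$-Lipschitz. By affine interpolation,
\begin{equation}\label{ext}
\begin{gathered}
\text{if $T\subset\R$ is closed and $\vf(t)-tv$ is $\ep$-Lipschitz on $T$,}\\
\text{then $\vf|_T$ extends to a $(v,\ep)$-curve.}
\end{gathered}
\end{equation}

\begin{definition}[\cite{PZ}]
For $v\ne0$ and $\ep>0$, let $\tA(v,\ep)$ consist of the Borel sets $B\subset X$ with $|\vf^{-1}(B)|=0$ for all $(v,\ep)$-curves $\vf$. Let $\tA(v)$ consist of the countable unions of sets from $\bigcup_{\ep>0}\tA(v,\ep)$. A set $B$ belongs to $\tA$ if for each complete sequence $(v_n)$ we can write $B=\bigcup_nB_n$ with $B_n\in\tA(v_n)$. It belongs to $\tC$ if this is possible for some sequence $(v_n)$ in $X\setminus\{0\}$.
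\end{definition}

Both systems are stable under countable unions and under passing to Borel subsets. Clearly $\tA\subset\tC$ and $\tA(v,\ep)=\tA(v/\|v\|,\ep/\|v\|)$. We need the theorem of Preiss and Zaj\'\i\v cek only for real functions.

\begin{theorem}[{\cite[Theorem 12]{PZ}}]\label{PZ}
Each Lipschitz function $g:X\to\R$ is G\^ateaux differentiable outside a set from $\tA$.
\end{theorem}

\begin{definition}
Let $\|v\|=1$ and $\ep>0$. The \emph{$(v,\ep)$-width} of an open set $G\subset X$ is the supremum of $|\vf^{-1}(G)|$ over all $(v,\ep)$-curves $\vf$. A set is \emph{$(v,\ep)$-thin} if it has open supersets of arbitrarily small $(v,\ep)$-width. A set is \emph{$\sigma$-thin in the direction $v$} if it is a countable union of sets $A_k$, each $(v,\ep_k)$-thin for some $\ep_k>0$.
\end{definition}

The following lemma is the construction of \cite{ACP}, carried out in $X$.

\begin{lemma}\label{width}
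If an open set $G$ has $(v,\ep)$-width $w<\infty$, then there is a $(1/\ep)$-Lipschitz function $g:X\to[0,w]$ such that $g(x+tv)=g(x)+t$ whenever the segment $[x,x+tv]$ lies in $G$.
\end{lemma}

\begin{proof}
Let $g(x)$ be the supremum of $|\{r\le0:\vf(r)\in G\}|-s$ over all $s\ge0$ and all $(v,\ep)$-curves with $\vf(0)=x+sv$. Then $0\le g\le w$. Let $t\ge0$. Replacing $s$ by $s+t$ gives $g(x+tv)\le g(x)+t$. If $\|z-v\|\le\ep$, we can continue $\vf|_{(-\infty,0]}$ by a segment with velocity $z$ and shift the parameter, so $g(x+tz)\ge g(x)$. For $y\neq x$ take $t=\|y-x\|/\ep$ and $z=v+(y-x)/t$. Then $g(x)\le g(y+tv)\le g(y)+t$, which is the Lipschitz estimate.

Suppose that $[x,x+tv]\subset G$, and let $(\vf,s)$ be admissible for $x$. If $s\ge t$, then $(\vf,s-t)$ is admissible for $x+tv$. If $s<t$, continue $\vf$ along the segment from $x+sv$ to $x+tv$ and replace $s$ by $0$. In both cases the value increases by $t$. Hence $g(x+tv)\ge g(x)+t$.
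\end{proof}

\section{Results}

Until the end of the proof of Proposition \ref{decomp} we fix a unit vector $v$ and a functional $v^*$ with $\|v^*\|=v^*(v)=1$. We put $Z:=\ker v^*$, fix a countable dense set $D\subset Z$, and write $(t,y)$ for $tv+y$, where $t\in\R$ and $y\in Z$. The \emph{time spent in $G$} by a mapping $\gamma$ of an interval into $Z$ is $|\{t:(t,\gamma(t))\in G\}|$.

If $\gamma:\R\to Z$ is $\ep$-Lipschitz, then $t\mapsto(t,\gamma(t))$ is a $(v,\ep)$-curve. Conversely, let $\vf$ be a $(v,\delta)$-curve with $\delta\le1/2$. Taking $v^*\circ\vf$ as a new parameter, we see that $\vf$ traces the graph of a $4\delta$-Lipschitz mapping $\gamma$, and that $|\vf^{-1}(G)|$ is at most twice the time spent in $G$ by $\gamma$. So thinness can be tested on graphs.

Dyadic intervals are taken to be open. Let $A\subset X$, let $\eta\in(0,1)$ be rational, let $I$ be a dyadic interval and let $z\in D$. We call the pair $(I,z)$ \emph{$\eta$-good for $A$} if for every open $G\supset A$ some $\eta$-Lipschitz mapping $\gamma:I\to B(z,\eta|I|)\subset Z$ spends time at least $(1-\eta)|I|$ in $G$. The \emph{box} of this pair is
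$$Q(I,z,\eta):=I\times B(z,\eta|I|/2).$$
A point $x\in A$ is a \emph{density point} of $A$ if, for each rational $\eta\in(0,1)$, it lies in boxes of $\eta$-good pairs $(I,z)$ with $|I|$ arbitrarily small. A pair which is $\eta$-good for $A$ is $\eta$-good for all supersets of $A$.

\begin{lemma}\label{dens}
For every $A\subset X$, the points of $A$ which are not density points of $A$ form a set that is $\sigma$-thin in the direction $v$.
\end{lemma}

\begin{proof}
Each hyperplane $\{c\}\times Z$ is $(v,1/2)$-thin, so we may disregard the points whose first coordinate is a dyadic rational. Fix $\eta$ and positive rationals $L$, $R$. Let $A'$ be the set of the remaining points $(t,y)\in A$ with $|t|<R$ that lie in no box of an $\eta$-good pair with $|I|\le L$. It suffices to prove that $A'$ is $(v,\eta/8)$-thin. In this proof $\gamma$ denotes an arbitrary $(\eta/2)$-Lipschitz mapping of $\R$ into $Z$.

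Fix a dyadic interval $I$ with $|I|\le L$ and put $r:=\eta|I|/2$. Enumerate as $z_1,z_2,\dots$ those $z\in D$ for which $(I,z)$ is not $\eta$-good, and let the open set $G_j\supset A$ witness this for $z_j$. Put
$$H_I:=\bigcup_j\big(I\times B(z_j,r)\big)\cap G_1\cap\dots\cap G_j .$$
This open set contains $A'\cap(I\times Z)$. We claim that
\begin{equation}\label{loss}
\text{$\gamma$ spends time at most $(1-\eta)|I|$ in $H_I$.}
\end{equation}
We may suppose that the graph of $\gamma$ meets $H_I$. Let $j$ be the least index for which $\gamma(I)$ meets $B(z_j,r)$. Then $\gamma(I)\subset B(z_j,\eta|I|)$, and each point of the graph which lies in $H_I$ lies in $G_j$. So \eqref{loss} follows from the choice of $G_j$.

Now let $G\supset A'$ be open. Let $G'$ be the union of the open sets
\begin{equation}\label{piece}
\big(I\times B(z,|I|)\big)\cap\bigcap\{H_J: J\supset I\text{ dyadic},\ |J|\le L\},
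\end{equation}
where $I$ is dyadic, $|I|\le L$, $z\in Z$ and $I\times B(z,2|I|)\subset G$. Then $A'\subset G'$. Given $\gamma$, call $I$ \emph{used} if the graph of $\gamma$ meets one of the sets \eqref{piece} with this $I$. Over a used interval the graph lies in $G$. The maximal used intervals $J$ are disjoint, and each point of the graph which lies in $G'$ belongs to $H_J$ for one of them. By \eqref{loss}, the time spent in $G'$ is at most $1-\eta$ times the time spent in $G$.

Starting from $G=(-R,R)\times Z$ and repeating this step $k$ times, we obtain an open superset of $A'$ in which every $\gamma$ spends time at most $2R(1-\eta)^k$.
\end{proof}

\begin{proposition}\label{decomp}
Let $\|v\|=1$ and $\ep>0$. Let $B\subset X$ be an analytic set such that $|\vf^{-1}(B)|=0$ for every $(v,\ep)$-curve $\vf$. Then $B$ is $\sigma$-thin in the direction $v$.
\end{proposition}

\begin{proof}
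We may suppose that $B=g(\N^\N)$ with $g$ continuous. For a finite sequence $s$ of natural numbers let $[s]\subset\N^\N$ be the set of its extensions. For $P\subset\N^\N$ put
$$P':=\{\sigma\in P:\ g(\sigma)\text{ is a density point of }g(P\cap[\sigma|k])\text{ for each }k\ge0\}.$$
By Lemma \ref{dens}, $g(P\setminus P')$ is $\sigma$-thin in the direction $v$. Define $P_0:=\N^\N$ and $P_{\alpha+1}:=P_\alpha'$, taking intersections at limit ordinals.

Let $\mathcal G(P)$ be the countable set of all $(s,\eta,I,z)$ such that $(I,z)$ is $\eta$-good for $g(P\cap[s])$. The sets $\mathcal G(P_\alpha)$ decrease, so $\mathcal G(P_\alpha)=\mathcal G(P_{\alpha+1})$ for some countable $\alpha$. Whether a point $\sigma\in P$ belongs to $P'$ depends only on $\sigma$ and $\mathcal G(P)$. Hence $P:=P_{\alpha+1}$ satisfies $P'=P$. If $P=\emptyset$, then $B=\bigcup_{\beta\le\alpha}g(P_\beta\setminus P_\beta')$ and we are done. So suppose that $P\ne\emptyset$. We will construct a $(v,\ep)$-curve which meets $B$ in positive measure.

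Put $A_s:=g(P\cap[s])$. Choose a rational $0<a_0\le\min(\ep/7,1/10)$ and set $a_k:=2^{-k}a_0$, $\eta_k:=a_k^2$. A triple $(I,z,s)$ is \emph{of order $k$} if $s$ has length $k$, the pair $(I,z)$ is $\eta_k$-good for $A_s$, and $Q(I,z,\eta_k)$ meets $A_s$. Since $P'=P\neq\emptyset$, we can fix a triple $(I_0,z_0,\emptyset)$ of order $0$.

Suppose that a triple $(I,z,s)$ of order $k$ has been chosen. We choose its successors as follows. Consider all triples $(J,z',s')$ of order $k+1$ such that $s'$ extends $s$ and $|J|\le|I|/2$. As $P'=P$, the union $G$ of their boxes is an open superset of $A_s$. So some $\eta_k$-Lipschitz $\gamma_I:I\to B(z,\eta_k|I|)$ spends time at least $(1-\eta_k)|I|$ in $G$. Keep only the triples whose boxes meet the graph of $\gamma_I$. Their intervals lie in $I$, and the maximal ones among these intervals are disjoint and have total length at least $(1-\eta_k)|I|$. Take finitely many of them, of total length at least $(1-2\eta_k)|I|$, with one triple for each. These triples are the successors. Each successor $(J,z',s')$ satisfies
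\begin{equation}\label{succ}
\|\gamma_I(t)-z'\|\le2\eta_k|J|\ \text{ for }t\in J,\qquad\text{and so}\qquad\|z'-z\|\le2\eta_k|I|.
\end{equation}

Let $T$ be the set of all $t$ which, for each $k\geq 0$, lie in the interval $I_k$ of a chosen triple $(I_k,z_k,s_k)$ of order $k$, at distance at least $a_k|I_k|$ from its endpoints. Then $T$ is compact and
$$|T|\ge|I_0|\Big(1-\sum_k(2\eta_k+2a_k)\Big)>0.$$
For $t\in T$ put $\gamma(t):=\lim z_k$. By \eqref{succ} the limit exists and $\|\gamma(t)-z_k\|\le3\eta_k|I_k|$. Applying this with $k+1$ in place of $k$ and using \eqref{succ} again, we get
\begin{equation}\label{close}
\|\gamma(t)-\gamma_{I_k}(t)\|\le3\eta_k|I_{k+1}|.
\end{equation}

Let $t\ne t'$ be points of $T$. Let $I$, of order $k$, be the last chosen interval containing both, and let $J\ni t$ and $J'\ni t'$ be its successors. Then $|t-t'|\ge a_{k+1}(|J|+|J'|)$, and \eqref{close} gives
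$$\|\gamma(t)-\gamma(t')\|\le\eta_k|t-t'|+3\eta_k(|J|+|J'|)\le(\eta_k+6a_k)|t-t'|\le\ep|t-t'|.$$
By \eqref{ext}, the mapping $t\mapsto(t,\gamma(t))$ extends from $T$ to a $(v,\ep)$-curve.

Finally, for $t\in T$ choose $\sigma_k\in[s_k]$ with $g(\sigma_k)\in Q(I_k,z_k,\eta_k)$. The sequences $s_k$ extend one another, so $\sigma_k$ converges to some $\sigma\in\N^\N$. Hence $(t,\gamma(t))=\lim g(\sigma_k)=g(\sigma)\in B$. Since $|T|>0$, this contradicts the assumption on $B$.
\end{proof}

\begin{remark}\label{example}
The set $B$ need not be $(v,\ep)$-thin for the original $\ep$. Let $X=\R\oplus_1\ell_1$, $v=(1,0)$ and
$$B:=\Big\{(t,y):\ y_n\in2^{-n}\mathbb Z\text{ for all }n,\ \ t=2\sum_ny_n\Big\}.$$
This set is closed. A Lipschitz curve $\vf$ in $X$ is differentiable almost everywhere, and $\vf'=0$ almost everywhere on $\vf^{-1}(B)$. So $B\in\tA(v,1/2)$. Now let $G\supset B$ be open, and let $(e_n)$ be the basis of $\ell_1$. Starting at a point of $B$ and moving with velocity $(1,e_n/2)$ for time $2^{1-n}$, we arrive in $B$ again, and for large $n$ we do not leave $G$. As $B$ is closed, this can be repeated transfinitely until the time tends to infinity. Thus every open $G\supset B$ has infinite $(v,1/2)$-width.
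\end{remark}

We now turn thinness into functions. Fix a complete sequence $(e_j)$ in $X$ with $\sum\|e_j\|\le1$, and let $X_0$ be its linear span.

\begin{lemma}\label{local}
Let $A$ be $(v,\ep)$-thin, $K:=2(1+1/\ep)$ and $0<\theta<1/2$. Let $\alpha:X\to[0,1]$ be a $1$-Lipschitz function such that $U:=\{\alpha>0\}$ contains $A$. Then there are an open set $G$ with $A\subset G\subset U$, a $K$-Lipschitz function $\omega$ on $X$ with $0\le\omega\le\alpha$, and functionals $\xi(x)\in X^*$, $x\in G$, of norm at most $K$, with the following properties.
\begin{enumerate}
\item[(i)] The function $x\mapsto\xi(x)u$ is continuous for $u\in X$ and locally Lipschitz for $u\in X_0$.
\item[(ii)] $|\xi(x)v-1|\le\theta$ for $x\in G$.
\item[(iii)] If $\vf$ is a $(u,\delta)$-curve, $\vf(t)\in G$ and $(\omega\circ\vf)'(t)$ exists, then
$$|(\omega\circ\vf)'(t)-\xi(\vf(t))u|\le K\delta+K\theta(\|u\|+\delta).$$
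\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that $U\neq\emptyset$. Let $(x_j)$ be dense in $U$. Choose Lipschitz functions $\psi_j:X\to[0,1]$ which equal $1$ on $B(x_j,\alpha(x_j)/4)$ and vanish outside $B(x_j,\alpha(x_j)/2)$. The smaller balls cover $U$. So the functions $\phi_j:=\psi_j\prod_{i<j}(1-\psi_i)$ form a partition of unity on $U$, vanish outside $U$, and have supports which are locally finite in $U$. Let $L_j>0$ be a Lipschitz constant of $\phi_j$. Choose an open $G_j\supset A$ of width at most $\min(\alpha(x_j)/4,\,2^{-j}\theta/L_j)$, and let $g_j$ be the function from Lemma \ref{width}. Put
$$g:=\sum_j\phi_jg_j,\qquad G:=U\setminus\bigcup_j(\supp\phi_j\setminus G_j).$$
Then $G$ is open, $A\subset G$ and $0\le g\le\alpha/2$. The identity
$$g(y)-g(x)=\sum_j\phi_j(y)\big(g_j(y)-g_j(x)\big)+\sum_j\big(\phi_j(y)-\phi_j(x)\big)g_j(x)$$
shows that $g$ is Lipschitz with constant $1/\ep+\theta\le K/2$. It also shows, for $x\in G$ and small $|t|$, that
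\begin{equation}\label{slope}
|g(x+tv)-g(x)-t|\le\theta|t|.
\end{equation}
Consequently \eqref{slope} holds whenever $[x,x+tv]\subset G$.

For $r\ge0$ define
$$F(x,r):=\int_{[0,1]^\N}g\Big(x+r\sum_is_ie_i\Big)\,ds .$$
The function $F$ is $(K/2)$-Lipschitz in each of its two variables. For $r>0$, the derivative of $F(\cdot,r)$ at $x$ in the direction $e_j$ equals
\begin{equation}\label{partial}
\frac1r\int_{[0,1]^\N}\Big[g\Big(x+re_j+r\sum_{i\ne j}s_ie_i\Big)-g\Big(x+r\sum_{i\ne j}s_ie_i\Big)\Big]\,ds,
\end{equation}
which is locally Lipschitz in $(x,r)$. So the directional derivatives of $F(\cdot,r)$ exist and are linear on $X_0$. Being Lipschitz, $F(\cdot,r)$ is therefore G\^ateaux differentiable everywhere.

Put $\rho(x):=\theta\min(\alpha(x),\dist(x,X\setminus G))$ and $\omega(x):=F(x,\rho(x))$. For $x\in G$ let $r=\rho(x)$ and let $\xi(x)$ be the G\^ateaux derivative of $F(\cdot,r)$ at $x$. Since $\rho$ is $\theta$-Lipschitz, $\omega$ is $K$-Lipschitz. Further $0\le\omega\le(\alpha+\rho)/2\le\alpha$. Property (i) follows from \eqref{partial} and the density of $X_0$. Property (ii) follows from \eqref{slope}, because $r<\dist(x,X\setminus G)$. If $x=\vf(t)$, then
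$$|\omega(\vf(t+s))-F(x+su,r)|\le K\delta|s|+K\theta(\|u\|+\delta)|s|,$$
which gives (iii).
\end{proof}

\begin{proposition}\label{seq}
Let $A$ be $(v,\ep)$-thin and $K:=2(1+1/\ep)$. There are open sets $X=U_0\supset U_1\supset\dots\supset A$, $K$-Lipschitz functions $\omega_n$ on $X$, and weak$^*$ continuous mappings $\xi_n:U_n\to X^*$ with $\|\xi_n\|\le K$, such that the following hold for $n\geq1$.
\begin{enumerate}
\item[(a)] $0\le\omega_n(x)\le2^{-n}\min(1,\dist(x,X\setminus U_{n-1}))$ for $x\in X$.
\item[(b)] If $t\geq0$ and $[x,x+tv]\subset U_n$, then $\xi_n(x)v\ge1/2$ and
$$|\omega_n(x+tv)-\omega_n(x)-t|\le t/20.$$
\end{enumerate}
Moreover, let $N:=\bigcap_nU_n$, $u\in X$ and $\delta>0$, and let $\vf$ be a $(u,\delta)$-curve. Then, for almost every $t\in\vf^{-1}(N)$,
\begin{enumerate}
\item[(c)] $\displaystyle\limsup_{n\to\infty}\Big|\frac1n\sum_{k=1}^n\xi_k(\vf(t))u\Big|\le K\delta$,
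\item[(d)] $\displaystyle\limsup_{n\to\infty}\Big|\frac1n\sum_{k=1}^n(\omega_k\circ\vf)'(t)\Big|\le2K\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may suppose that $A\neq\emptyset$. Fix a countable dense set $E\subset X_0$. Enumerate as $(u_i,\kappa_i)$ all pairs with $u_i\in E$, $\kappa_i\ne0$ rational and $|\kappa_i|K\|u_i\|\le1/2$. Suppose that the objects with indices less than $n$ have been obtained from Lemma \ref{local}. The functions
$$P^i_{n-1}(x):=\prod_{k=1}^{n-1}\big(1+\kappa_i\,\xi_k(x)u_i\big),\qquad x\in U_{n-1},$$
are locally Lipschitz and have values in $(0,2^n]$. So $\beta:=1+\sum_{i\le n}\Lip P^i_{n-1}$ is locally bounded on $U_{n-1}$. The function
$$\alpha(x):=2^{-n}\min\Big(1,\ \dist(x,X\setminus U_{n-1}),\ \inf_{y\in U_{n-1}}\big(\|x-y\|+1/\beta(y)\big)\Big)$$
is $1$-Lipschitz and is positive exactly on $U_{n-1}$. Apply Lemma \ref{local} with this $\alpha$ and $\theta=2^{-n}/(20K)$, and denote the result by $U_n$, $\omega_n$, $\xi_n$. Then (a) is clear, and (b) follows from (ii) and from (iii) with $u=v$, $\delta=0$. We also have
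\begin{equation}\label{small}
\omega_nP^i_{n-1}\le1\quad\text{and}\quad\omega_n\Lip P^i_{n-1}\le1\quad\text{on }U_{n-1},\ \text{ for }i\le n.
\end{equation}

We prove (c) first for $u\in E$. Let $\kappa\neq0$ be rational with $|\kappa|K(\|u\|+\delta)\le1/2$, so that $(u,\kappa)=(u_i,\kappa_i)$ for some $i$. Fix $R>0$ and put
$$T_n:=(-R,R)\cap\vf^{-1}(U_n),\quad p_n:=P^i_n\circ\vf,\quad w_n:=\omega_n\circ\vf,\quad S_n:=\int_{T_n}p_n .$$
Let $n\ge i$. We integrate $p_{n-1}w_n'$ by parts on each component of $T_{n-1}$. By (a), the product $p_{n-1}w_n$ tends to $0$ at each endpoint of a component other than $\pm R$. By \eqref{small}, this product is at most $1$, and $|p_{n-1}'w_n|\le\|u\|+\delta$ almost everywhere. Hence
\begin{equation}\label{parts}
\Big|\int_{T_{n-1}}p_{n-1}w_n'\Big|\le C:=2+2R(\|u\|+\delta).
\end{equation}
Put $c_n:=2^{-n}(\|u\|+\delta)$. By (iii), almost everywhere on $T_n$ we have
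$$p_n\le p_{n-1}\big(1+\kappa w_n'+|\kappa|(K\delta+c_n)\big).$$
The right side is nonnegative almost everywhere on the larger set $T_{n-1}$, since $|\kappa w_n'|\le1/2$. So \eqref{parts} gives
$$S_n\le\big(1+|\kappa|(K\delta+c_n)\big)S_{n-1}+|\kappa|C.$$
As $\sum c_n<\infty$, we obtain $S_n\le C'n\,e^{n|\kappa|K\delta}$ with $C'$ independent of $n$. By the Borel-Cantelli lemma, almost every $t\in\bigcap T_n$ satisfies $p_n(t)\le n^3e^{n|\kappa|K\delta}$ for all large $n$. Since $\log(1+s)\ge s-s^2$ for $|s|\le1/2$, for these $t$ we get
$$\limsup_{n\to\infty}\frac{\operatorname{sign}\kappa}{n}\sum_{k=1}^n\xi_k(\vf(t))u\le K\delta+|\kappa|K^2\|u\|^2 .$$
Letting $R\to\infty$ and $\kappa\to0$ from both sides, we obtain (c) for $u\in E$.

For general $u$, note that $\vf$ is a $(u',\delta+\|u-u'\|)$-curve for each $u'\in E$. This gives (c) with the bound $K\delta+2K\|u-u'\|$, and we let $u'\to u$. Finally, (d) follows from (c) and (iii).
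\end{proof}

\begin{theorem}\label{equal}
In every separable Banach space, $\tA=\tC$. Moreover, each set from this system is contained in a $G_{\delta\sigma}$ set from $\tA$.
\end{theorem}

\begin{proof}
By Proposition \ref{decomp}, each $B\in\tC$ is a countable union of sets $A$, each of which is $(v,\ep)$-thin for some $v$ and $\ep$. So it suffices to show that the $G_\delta$ set $N\supset A$ from Proposition \ref{seq} belongs to $\tA$.

Let $(v_j)$ be a complete sequence. For $x\in N$ put $\zeta_n(x):=\frac1n\sum_{k\le n}\xi_k(x)$. These functionals have norm at most $K$, and $\zeta_n(x)v\ge1/2$ by (b). Hence $\zeta_n(x)v_j$ cannot tend to $0$ for every $j$. So $N$ is the union of the Borel sets
$$N_{j,m}:=\Big\{x\in N:\ \limsup_{n\to\infty}|\zeta_n(x)v_j|>1/m\Big\},\qquad j,m\in\N .$$
By (c), $N_{j,m}\in\tA(v_j,1/(Km))$.
\end{proof}

In particular, the Denjoy-Young-Saks theorem of \cite{Za3} holds with exceptional sets contained in members of $\tA$. So does Duda's theorem on cone monotone functions \cite{Du1}; for a different approach to these functions see \cite{Pr}. The next consequence is stated for $\tA$, but its proof naturally gives only $\tC$.

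\begin{corollary}\label{inv}
Let $X$, $Y$ be nonzero separable Banach spaces. Let $g:X\to Y$ be Hadamard differentiable at each point, with all $g'(x)$ having dense range. If $B\subset Y$ belongs to $\tA$, then so does $g^{-1}(B)$.
\end{corollary}

\begin{proof}
We may suppose that $B\in\tA(w,\ep)$. For $u$ in a countable dense subset of $X\setminus\{0\}$ and $k\in\N$, let $F_{u,k}$ be the set of all $x$ such that
$$\|g(x+tz)-g(x)-tw\|\le\ep|t|\qquad\text{whenever }\|z-u\|\le1/k,\ |t|\le1/k .$$
These sets cover $X$, and they are closed because $g$ is continuous. Let $\vf$ be a $(u,1/k)$-curve and $J$ a closed interval of length $1/k$. Then $g(\vf(t))-tw$ is $\ep$-Lipschitz on $J\cap\vf^{-1}(F_{u,k})$. By \eqref{ext}, $F_{u,k}\cap g^{-1}(B)\in\tA(u,1/k)$. So $g^{-1}(B)\in\tC=\tA$.
\end{proof}

We come to the converses of Rademacher's theorem. First we prove the direct theorem on metric differentiability in the form that we need. The reduction to Lipschitz mappings follows the usual proof of Stepanoff's theorem (compare \cite{Du1}).

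\begin{proposition}\label{step}
Let $f$ be an arbitrary mapping of an open set $G\subset X$ into a metric space $(M,d)$. There is $B\in\tA$ such that $f$ is metrically Hadamard differentiable at each $x\in G\setminus B$ at which it is Lipschitz.
\end{proposition}

\begin{proof}
Suppose first that $f=(g_j):X\to\ell_\infty$ is $L$-Lipschitz, $L>0$. By Theorem \ref{PZ}, all $g_j$ are G\^ateaux differentiable on a set $\Omega$ with $X\setminus\Omega\in\tA$. For $x\in\Omega$ put $q_x(u):=\sup_j|g_j'(x)u|$. This is a continuous seminorm, and $\liminf_{t\to0}\|f(x+tu)-f(x)\|/|t|\ge q_x(u)$. For $u\neq0$ and $k\in\N$ consider the Borel set
$$B_{u,k}:=\Big\{x\in\Omega:\ \limsup_{t\to0}\frac{\|f(x+tu)-f(x)\|}{|t|}>q_x(u)+\frac1k\Big\}.$$
Let $\vf$ be a $(u,\delta)$-curve with $\delta=1/(2Lk)$, and put $m:=\sup_j|(g_j\circ\vf)'|$. For almost every $t\in\vf^{-1}(\Omega)$ we have $m(t)\le q_{\vf(t)}(u)+L\delta$. At a Lebesgue point $t$ of $m$ we have $\Lip(f\circ\vf)(t)\le m(t)$, so the upper limit in the definition of $B_{u,k}$ is at most $m(t)+L\delta$ at $x=\vf(t)$. Thus $B_{u,k}\in\tA(u,\delta)$. By Theorem \ref{equal}, the union of these sets over all $k$ and a countable dense set of $u$ belongs to $\tA$. At the other points of $\Omega$ we get \eqref{md}, since $f$ is Lipschitz.

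In the general case, the set of points at which $f$ is Lipschitz is covered by countably many nonempty sets $F$ with the following property. For some $k$, the diameter of $F$ is less than $1/k$, and
$$B(x,1/k)\subset G,\qquad d(f(y),f(x))\le k\|y-x\|\qquad\text{for }x\in F,\ y\in B(x,1/k).$$
Embed the separable space $f(F)$ isometrically in $\ell_\infty$, and extend $f|_F$ coordinatewise to a $k$-Lipschitz mapping $\tilde f:X\to\ell_\infty$. For all $x\in F$ outside a set from $\tA$, the mapping $\tilde f$ is metrically Hadamard differentiable at $x$ and $\dist(\cdot,F)$ is Hadamard differentiable at $x$, necessarily with derivative $0$. Take such an $x$ and let $y=x+tz$, where $z\to u$ and $t\to0$. There are points $y'\in F$ with $\|y-y'\|=o(|t|)$. Comparing with $d(f(y'),f(x))=\|\tilde f(y')-\tilde f(x)\|$, we get
$$\big|d(f(y),f(x))-\|\tilde f(y)-\tilde f(x)\|\big|\le2k\|y-y'\|=o(|t|).$$
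So $f$ is metrically Hadamard differentiable at $x$.
\end{proof}

\begin{theorem}\label{metric}
For a subset $S$ of a separable Banach space $X$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $S$ is contained in a set from $\tA$.
\item[(ii)] There are Lipschitz mappings $f_n:X\to c_0$ such that, for each $x\in S$, the limit $\lim_{t\to0+}\|f_n(x+tv)-f_n(x)\|/t$ fails to exist for some $n\in\N$ and $v\in X$.
\item[(iii)] There are mappings $f_n$ of $X$ into metric spaces such that, at each $x\in S$, some $f_n$ is Lipschitz but not metrically Hadamard differentiable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{step}. To prove that (i) implies (ii), it suffices by Proposition \ref{decomp} to find one mapping for a $(v,\ep)$-thin set $A$. With the notation of Proposition \ref{seq}, put
$$f:=(\omega_{2m-1}-\omega_{2m})_{m\ge1}.$$
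By (a), this is a $2K$-Lipschitz mapping into $c_0$. Fix $x\in A$ and put $t_k:=\frac12\dist(x,X\setminus U_k)$. Conditions (a) and (b) imply that $U_k\neq X$ and $\frac{19}{20}t_k\le2^{-k}$, so $t_k\to0$. Put
$$d_{j,k}:=\frac{\omega_j(x+t_kv)-\omega_j(x)}{t_k}.$$
If $j\le k$, then $|d_{j,k}-1|\le1/20$ by (b). If $j>k$, then both $x$ and $x+t_kv$ are at distance at most $3t_k$ from $X\setminus U_{j-1}$, so $|d_{j,k}|\le3\cdot2^{-k}$ by (a). Consequently $\|f(x+t_kv)-f(x)\|/t_k$ is at least $9/10$ for all large odd $k$ and at most $1/10$ for all large even $k$.
\end{proof}

We say that a Lipschitz mapping $f$ of $X$ into a Banach space is \emph{differentiable along curves} if $f\circ\vf$ is differentiable almost everywhere for each Lipschitz $\vf:\R\to X$. Every Lipschitz mapping into a space with the RNP is of this kind.

\begin{theorem}\label{gat}
Let $X$ be a separable Banach space with the RNP and let $S\subset X$. The following conditions are equivalent.
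\begin{enumerate}
\item[(i)] $S$ is contained in a set from $\tA$.
\item[(ii)] There are a Banach space $Y$ and a Lipschitz mapping $f:X\to Y$ which is differentiable along curves and is G\^ateaux differentiable at no point of $S$.
\end{enumerate}
In (ii) one can always take $Y=c_0$.
\end{theorem}

\begin{proof}
The implication (ii)$\Rightarrow$(i) is essentially in \cite{PZ}, and Theorem \ref{equal} makes it short. Let $f$ be $L$-Lipschitz. Let $O(x,u)$ be the oscillation of $t^{-1}(f(x+tu)-f(x))$ as $t\to0$; it is a Borel function of $x$. If $\vf$ is a $(u,\delta)$-curve and $(f\circ\vf)'(t)$ exists, then $O(\vf(t),u)\le2L\delta$. So $\{x:O(x,u)>0\}\in\tA(u)$ for $u\neq0$. Taking a countable dense set of directions, we see that all directional derivatives of $f$ exist outside a set from $\tC=\tA$. Choose functionals $y_j^*$ which separate the points of the closed linear span of $f(X)$. Theorem \ref{PZ}, applied to each $y_j^*\circ f$, shows that these derivatives are linear in the direction outside another set from $\tA$.

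To prove (i)$\Rightarrow$(ii), consider first a $(v,\ep)$-thin set $A$. With the notation of Proposition \ref{seq}, put
$$h_m:=2^{-m}\sum_{2^m<k\le2^{m+1}}\omega_k,\qquad h:=(h_m)_{m\ge1}.$$
Then $h:X\to c_0$ is $K$-Lipschitz and $\|h\|\le1$. If $h$ had a derivative in the direction $v$ at a point of $A$, then by (b) all its coordinates would be at least $19/20$. This is impossible in $c_0$.

Let $\vf:\R\to X$ be Lipschitz. We claim that $(h_m\circ\vf)'(t)\to0$ for almost every $t$. If $\vf(t)\notin N$, then (a) shows that $h_m$ attains its minimum $0$ at $\vf(t)$ for all large $m$. So the claim holds almost everywhere outside $\vf^{-1}(N)$.

Now fix $\delta>0$. Since $X$ has the RNP, almost every $t$ belongs to one of the closed sets
$$\{t:\ \|\vf(t+s)-\vf(t)-su\|\le\delta|s|\text{ whenever }|s|\le1/j\},$$
where $j\in\N$ and $u$ runs through a countable dense subset of $X$. Let $T$ be the intersection of such a set with a closed interval of length $1/j$. By \eqref{ext}, $\vf$ agrees on $T$ with a $(u,\delta)$-curve $\psi$, and $(\omega_k\circ\vf)'=(\omega_k\circ\psi)'$ almost everywhere on $T$. Applying (d) to $\psi$ with $n=2^m$ and $n=2^{m+1}$, we get $\limsup_m|(h_m\circ\vf)'|\le6K\delta$ almost everywhere on $T\cap\vf^{-1}(N)$. As $\delta$ is arbitrary, the claim follows.

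Thus $t\mapsto((h_m\circ\vf)'(t))_m$ is a bounded measurable function with values in $c_0$, defined almost everywhere, and $h\circ\vf$ is its indefinite Bochner integral. So $h$ is differentiable along curves.

By Proposition \ref{decomp}, a set $S$ as in (i) is covered by a sequence of thin sets. Let $h^{(n)}$ be the corresponding mappings and $K_n\geq1$ their Lipschitz bounds. Then $f:=(h^{(n)}/(nK_n))_n$ is a $1$-Lipschitz mapping into $c_0(c_0)$, which is isometric to $c_0$. It is G\^ateaux differentiable at no point of $S$. Each component is differentiable along curves and the Lipschitz constants of the tails tend to $0$, so $f$ is differentiable along curves as well.
\end{proof}

\end{document}
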